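# Deterministic Separability of Timed and Register Automata Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the *deterministic separability* problem: given two timed automata, is there a deterministic timed automaton that accepts every word of the first and no word of the second? Clemente, Lasota and Piórkowski proved the problem decidable when the number of clocks of the separator is given, and left the general case open. We prove that it is undecidable, already for unambiguous automata with two clocks and one clock respectively. The same holds for register automata. The proof treats the runs of an automaton as the processes of a parameterized program, each checking only its own neighbourhood, and makes these *local* checks *complete* by closing the program under subprograms. The construction also shows that finite ambiguity of timed and register automata, and boundedness of clique size in automatic graphs, are undecidable.

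## 1 Introduction

Telling good behaviours from bad ones with a deterministic monitor is a basic task in verification. For finite automata, the subset construction solves it. This paper concerns a setting with two complications: (1) the behaviours are described by timed or register automata, which cannot be determinized in general, and (2) the monitor may use any finite number of clocks or registers.

Clemente, Lasota and Piórkowski [5] introduced this problem for timed automata. They gave an algorithm for any prescribed number of clocks, and asked whether the problem is decidable without that bound. To our knowledge, the question has remained open. Their algorithm would answer it if there were a computable *cut-off*, that is, a number of clocks that suffices whenever any number does. Is there such a cut-off?

We show that there is none, and that the problem is undecidable. The usual undecidability proofs for these automata do not apply. They build an automaton that accepts all *faulty* encodings of computations, and ask about the words that it rejects [1, 14]. A separator, however, may treat those words as it likes. We need to express the correctness of a computation through *accepting* runs, although each run can remember only two data values.

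An example shows the difficulty. Write the configurations of a Turing machine as successive rows, and name each tape cell by a data value. A run can pick one cell, remember its name and that of its left neighbour, and check that this cell evolves correctly. Think of the run as a *process*, and say that it *survives* if all its checks pass. If the cells are named $1,2,3$ and all three processes survive, then the computation is correct. If only $1$ and $3$ survive, we learn nothing, because cell $2$ may have passed arbitrary information between them. In the same way, an incorrect computation can have arbitrarily many survivors.

Our remedy has a parallel in Cheng and Farzan's work on parameterized programs over topologies [4]. They show that local reasoning becomes complete for universally quantified invariants once a family of programs contains enough of its own subprograms, and they obtain such families by *downward closure*. We use their language of parameterized programs and cut-offs, though none of their theorems. We make a single input word execute the machine on the whole downward closure of the tape:

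$$1,\quad 12,\quad 123,\quad 13,\quad 2,\quad 23,\quad 3.$$

Now cells $1$ and $3$ must also run the machine without cell $2$ between them. The central observation is that the processes can *enforce* this traversal with two registers each, even though none of them knows which of the others will survive.

Section 3 defines the program. Section 4 proves a cut-off theorem for it: all survivors lie on one correctly simulated tape, so their number is at most the number of cells that the machine visits. Section 5 shows that a deterministic automaton can find this tape while reading the word, and derives undecidability for register automata (Theorem 5.3). Section 6 transfers the result to timed automata (Theorem 6.2). Section 7 gives two further applications. Formal proofs are collected in Appendix A.

## 2 Background

**Register Automata.** Fix an infinite set $\mathbb A$ of *atoms*. A *data word* is a finite sequence of letters from $\Sigma\times\mathbb A$, where $\Sigma$ is a finite set of labels. A *$k$-register automaton* [12] has finitely many states, some initial and some final, and $k$ initially empty registers. Its transitions have the form $(q,\ell,E,S,q')$ with $E,S\subseteq\{1,\dots,k\}$. Such a transition can read $(\ell,a)$ if $E$ is exactly the set of registers holding $a$, and it writes $a$ into the registers in $S$. In particular, atoms are never guessed. The automaton is *deterministic* if it has one initial state and at most one transition for each $(q,\ell,E)$.

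**Timed Automata.** A *timed word* is a finite sequence of events from $\Sigma\times\mathbb R_{\ge0}$ with nondecreasing time stamps. A *timed automaton* [1] has finitely many locations and clocks. Clocks start at $0$ and advance with time. A transition reads a label, tests a guard, and resets some clocks. Guards are conjunctions of comparisons of a clock, or of a difference of two clocks, with an integer. There are no silent transitions. The automaton is *deterministic* if it has one initial location, and transitions with the same source and label have disjoint guards.

**Separability and Ambiguity.** An automaton $\mathcal D$ *separates* $\mathcal A$ from $\mathcal B$ if $L(\mathcal A)\subseteq L(\mathcal D)$ and $L(\mathcal B)\cap L(\mathcal D)=\varnothing$. In both models, deterministic automata can be complemented, intersections can be formed, and emptiness is decidable [1, 12]. Hence the pairs that have a deterministic separator are recursively enumerable.

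The *degree of ambiguity* of an automaton is the supremum, over all words, of the number of accepting runs. The automaton is *unambiguous* if its degree is at most $1$.

**Turing Machines.** Throughout, $M$ is a deterministic Turing machine with cells $1,2,\dots$. It starts on a blank tape with its head on cell $1$ and never moves off the tape. A halting configuration repeats forever. Let $N\in\mathbb N\cup\{\infty\}$ be the number of cells that $M$ visits. The halting problem reduces to the question whether $N<\infty$, since a machine can be made to visit a new cell after each simulated step.

Configurations are written over a finite alphabet $\Gamma$, in which the symbol of the scanned cell also carries the head and the state. We use the usual local rule $\delta$:

> **(★)** If the head is on one of the cells $1,\dots,m-1$, then the first $m$ symbols of the next configuration are obtained by applying $\delta$ to each of the first $m$ symbols and its two neighbours. An end marker replaces any neighbour outside $1,\dots,m$.

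## 3 A Parameterized Program and Its Traces

In this section we associate with $M$ a program that has one process for each atom. The processes do not communicate. They all read the same trace.

### 3.1 Traces

A *row* is a possibly empty sequence of entries from $\Gamma\times\mathbb A$. Its *top* is its last atom, or $\bot$ if it is empty. A *command* is $\mathsf{push}(b)$ for an atom $b$, or $\mathsf{pop}$, or $\mathsf{run}$. A *trace* is a sequence of *rounds*

$$(r_1,c_1),\dots,(r_T,c_T),$$

each consisting of a row and a command, such that $r_T$ is empty and $c_T=\mathsf{pop}$.

A row is meant to display a stack of atoms, which also serves as the tape of $M$. The definition does not require consecutive rows to be related in any way. All such checks are left to the processes.

### 3.2 The Process Template

The process of an atom $a$ has a *mode*, which is $\mathsf{free}$, $\mathsf{test}$, $\mathsf{busy}$ or $\mathsf{done}$. It is initially $\mathsf{free}$. In the other modes it has a *parent* $p\in\mathbb A\cup\{\bot\}$. In round $t$ it applies the following rules in order, and it *fails* if a requirement is violated.

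- **(R1)** If the mode is $\mathsf{done}$, $p\ne\bot$, and $p$ does not occur in $r_t$, then the mode becomes $\mathsf{free}$.
- **(R2)** If the mode is $\mathsf{test}$ or $\mathsf{busy}$, then $a$ must occur exactly once in $r_t$. It must come directly after $p$, or first if $p=\bot$. Its symbol is constrained by the previous command:
  - after a push, it must be the initial symbol of cell $1$ if $a$ is first, and blank otherwise;
  - after $\mathsf{run}$, it must be $\delta$ applied to the symbols of $a$ and its neighbours in $r_{t-1}$;
  - after $\mathsf{pop}$, it is arbitrary.
- **(R3)** If the mode is $\mathsf{test}$, then $a$ must be the top of $r_t$. If its symbol carries the head, the mode becomes $\mathsf{busy}$. Otherwise $c_t$ must be $\mathsf{run}$.
- **(R4)** If the mode is $\mathsf{free}$ and $c_t=\mathsf{push}(a)$, then the mode becomes $\mathsf{test}$ and $p$ becomes the top of $r_t$.
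- **(R5)** If $c_t=\mathsf{pop}$, then the mode must not be $\mathsf{free}$. If moreover the mode is $\mathsf{busy}$ and $a$ is the top of $r_t$, then the mode becomes $\mathsf{done}$.

An atom is a *survivor* of a trace if its process never fails.

Rules (R2) and (R3) say that every push restarts the machine, which must then run until its head reaches the new cell. Rules (R1) and (R5) enforce the downward closure. A process tolerates a pop only if it is on the stack or has already had its turn, and a turn counts only while the parent remains in the row.

We write a trace as a data word by listing its entries and commands in order. The last entry of each nonempty row is flagged in its label, and $\mathsf{pop}$ and $\mathsf{run}$ carry an arbitrary atom.

**Proposition 3.1.** *A deterministic automaton with two registers, started with $a$ in the first, can execute the process of $a$.*

### 3.3 Traversing the Downward Closure

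The intended traces visit all increasing sequences of atoms in depth-first order.

**Example 3.2.** With atoms $1$ and $2$, and with tape symbols and $\mathsf{run}$ rounds omitted, the intended trace is

$$(\varepsilon,\mathsf{push}(1)),\ (1,\mathsf{push}(2)),\ (12,\mathsf{pop}),\ (1,\mathsf{pop}),\ (\varepsilon,\mathsf{push}(2)),\ (2,\mathsf{pop}),\ (\varepsilon,\mathsf{pop}).$$

After the third round, process $2$ is $\mathsf{done}$ with parent $1$, so it tolerates the next pop. It becomes $\mathsf{free}$ when $1$ leaves the row, and must be pushed again before the trace ends.

**Proposition 3.3.** *For every integer $n$ with $1\le n\le N$, there is a trace that uses only $n$ atoms and in which all of them survive.*

## 4 A Cut-Off Theorem for Survivors

We now consider arbitrary traces, whose rows may contain many atoms that break the rules. The aim is to find a well-behaved subprogram inside such a trace.

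Suppose that $c_s=\mathsf{push}(x)$. The *trial* started in round $s$ is a new copy of the process of $x$. It enters round $s+1$ in mode $\mathsf{test}$, with the top of $r_s$ as its parent. It ignores everything that happened to $x$ earlier.

**Definition 4.1.** If the trial started in round $s$ reaches $\mathsf{done}$ without failing, and first does so in round $e$, then $(x,s,e)$ is an *episode*. Its *parent* is that of the trial. We add a *root* episode $(\bot,0,T)$.

An episode $(x',s',e')$ is a *child* of $(x,s,e)$ if its parent is $x$ and $s<s'<e$. A *chain of length $m$* is a sequence $E_0,\dots,E_m$ that starts at the root and in which each episode is a child of the preceding one.

**Lemma 4.2.** *Let $E_0,\dots,E_m$ be a chain, with $E_i=(x_i,s_i,e_i)$.*

1. *For $s_m<t\le e_m$, the row $r_t$ begins with the atoms $x_1,\dots,x_m$, and each of them occurs in it exactly once.*
2. *$m\le N$.*

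The *spine* of a trace is the chain obtained by starting at the root and repeatedly taking the child that starts first, for as long as a child exists.

**Theorem 4.3.** *Every survivor of a trace is the atom of an episode on its spine. In particular, a trace has at most $N$ survivors.*

Informally, consider a process that is $\mathsf{free}$ when a spine episode starts. To tolerate the pop that ends this episode, it must take a turn directly above the episode's atom. Turns taken further up the row do not help, because (R1) cancels them when the row shrinks back. So the process either owns the first child, or is $\mathsf{free}$ again when the first child starts. The second case cannot repeat forever, since the last spine episode has no child.

## 5 From the Cut-Off to Deterministic Separators

Theorem 4.3 limits the number of processes alive at the *end* of a trace. This alone does not give a separator, since unboundedly many may be alive earlier. However, trials do not depend on the past, and only one trial at each depth needs to be followed at a time.

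### 5.1 Tracking the Spine

**Proposition 5.1.** *If $N<\infty$, there is a deterministic $N$-register automaton that, after reading any trace, holds all atoms of its spine in its registers.*

### 5.2 The Reduction

Letters with the label $\mathsf{skip}$ may occur anywhere and are ignored by all automata below. They are needed only in Section 6. Apart from these letters, a *well-formed* word consists of four parts:

1. a list of declarations $(\mathsf{decl},b)$;
2. a trace;
3. a list of colour entries $(\mathsf{red},b)$ or $(\mathsf{blue},b)$;
4. one query $(\mathsf{ask},a)$.

The *colour* of an atom is that of its last colour entry, if it has one. We define two disjoint sets of well-formed words:

- $L_{\mathsf{red}}$: the queried atom is declared, survives the trace, and is red;
- $L_{\mathsf{blue}}$: the queried atom is blue.

An automaton $\mathcal A_M$ for $L_{\mathsf{red}}$ picks a declaration and checks that its atom is not declared again. It then executes the process of that atom and checks the colour and the query. An automaton $\mathcal B_M$ for $L_{\mathsf{blue}}$ picks a blue entry, and checks that its atom has no later colour entry and is queried. Both check well-formedness in their finite control.

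These automata are computable from $M$, and have two registers and one register respectively. They are unambiguous, because the query determines the only successful choice.

**Proposition 5.2.** *If $N<\infty$, then a deterministic $N$-register automaton separates $\mathcal A_M$ from $\mathcal B_M$, and every deterministic separator has at least $\lfloor N/2\rfloor$ registers. If $N=\infty$, there is no deterministic separator.*

The reason is that a separator has to remember the colours of the survivors, and needs to remember nothing else. Together with Section 2, this gives our first main result.

**Theorem 5.3.** *Deterministic separability of register automata is undecidable, and is complete for the recursively enumerable sets. This holds already for unambiguous automata with two registers and one register respectively.*

The proof for $N=\infty$ only counts configurations. The theorem therefore also holds if the separator may copy registers or test further relations on atoms, such as a linear order.

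## 6 From Registers to Clocks

A clock that is reset whenever it reaches $1$ remembers a fractional part. This is a known way of simulating registers [10]. We need a version that is exact on *all* timed words, because it must apply to separators too.

Link two events of a timed word $u$ if their time stamps differ by exactly $0$ or $1$. Give each connected component its own atom, and let $\mathrm{dec}(u)$ be the resulting data word. It is defined up to a renaming of atoms, which does not affect runs.

**Lemma 6.1.** *From a $k$-register automaton $\mathcal A$ one can compute a $k$-clock timed automaton $\mathcal A^{\mathsf t}$ whose accepting runs on any $u$ are in bijection with those of $\mathcal A$ on $\mathrm{dec}(u)$. Its guards only compare single clocks with $0$ and $1$. If $\mathcal A$ is deterministic, so is $\mathcal A^{\mathsf t}$.*

If $N<\infty$, the lemma turns the separator of Proposition 5.2 into a timed separator. If $N=\infty$, we use $\mathsf{skip}$ letters to present the traces of Proposition 3.3 as timed words, and count configurations again.

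**Theorem 6.2.** *Deterministic separability of timed automata is undecidable, and is complete for the recursively enumerable sets. This holds already for unambiguous automata with two clocks and one clock respectively. It holds whether the constants of the separator are unrestricted or are limited to $0$ and $1$.*

By [5], given two timed automata and a number $k$, one can decide whether they have a deterministic separator with $k$ clocks. The question from the introduction therefore has a negative answer.

**Corollary 6.3.** *No computable function of two deterministically separable timed automata bounds the number of clocks needed to separate them.*

## 7 Theoretical Case Study: Ambiguity and Cliques

Let $\mathcal C_M$ be the part of $\mathcal A_M$ that reads the declarations and the trace, accepting if the chosen atom survives. Its accepting runs on a word correspond to the declared survivors. By Proposition 3.3 and Theorem 4.3, its degree of ambiguity is exactly $N$.

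**Theorem 7.1.** *It is undecidable whether a two-register automaton, or a two-clock timed automaton, has finite degree of ambiguity.*

For finite automata the same question is decidable in polynomial time [17].

Whether several runs can share an input word is itself a local property. Call a sequence of transitions a *path* of $\mathcal A$ if it is an accepting run on some data word. Let $G(\mathcal A)$ be the graph on paths in which two distinct paths are adjacent if they are runs on a common word. Recall that a graph on words is *automatic* if its vertex set is regular and its edges are recognized by a finite automaton reading two words in parallel.

**Lemma 7.2.** *For every register automaton $\mathcal A$, the graph $G(\mathcal A)$ is effectively automatic, and the paths in any clique are runs on one common word.*

Thus the supremum of the clique sizes of $G(\mathcal C_M)$ is $N$.

**Corollary 7.3.** *It is undecidable whether an automatic graph has arbitrarily large finite cliques.*

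In contrast, the existence of an *infinite* clique in an automatic graph is decidable [15].

## 8 Related Work

We restrict attention to separability and determinization over infinite alphabets, and to the work behind our construction.

**Separability With Bounded Resources.** The closest work is [5], which solves separability for a given number of clocks through timed games. It also proves that these games are undecidable when the controller's clocks are not bounded. That result does not settle separability: the winning condition of a game can inspect the controller's answers, whereas the two automata to be separated never see the separator's verdicts. Theorem 6.2 shows that the bound on clocks cannot be dropped for separability either.

**Determinization.** It is undecidable whether a timed or register automaton has a deterministic equivalent [6, 11, 16]. This does not reduce directly to separability, because the complement of the given language need not be recognized by an automaton. The two problems can differ: for one-counter nets, regularity is undecidable while regular separability is decidable [9].

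Klin, Lasota and Toruńczyk [13] show that complementary languages of register automata without guessing are deterministic. They relate this to Colcombet's conjecture that disjoint languages always have an *unambiguous* separator with guessing. Our inputs are already unambiguous, so our results do not bear on that conjecture.

**Parameterized Programs.** Closing a family under subprograms to make local reasoning complete also appears in the work of Cheng and Farzan [4]. In their setting the verifier performs the closure and the width of the invariant is given. In ours the processes enforce the closure and the cut-off is unknown. Asking whether arbitrarily many processes can get through a common input resembles the sequential flow problem of Colcombet, Fijalkow and Ohlmann [7], which is decidable and whose tokens carry no data. Naming tape cells by data values or fractional parts is standard [1, 14].

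**Automatic Graphs.** Barceló, Figueira and Morvan [2] connect separability of automatic relations with colourings of automatic graphs, to which unbounded cliques are an obstruction. Cuvelier and Morvan [8] classify homomorphism problems from automatic structures to a fixed finite target. Infinite cliques are studied in [3, 15]. Corollary 7.3 concerns finite cliques only, and we make no claim about colourability.

## 9 Conclusion and Future Work

Processes that each remember one neighbour can force their input to traverse its own downward closure. The number of survivors is then governed by the space used by a Turing machine, and a deterministic separator exists exactly when that space is finite. This answers the question of [5] negatively, for both timed and register automata.

One case is not settled here: the one in which *both* automata have a single clock or a single register. Our construction needs the second register to remember the parent, and we do not know whether separability is decidable without it.

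## A Key Proofs

**Proof of Proposition 3.1.** The first register holds $a$ and the second holds $p$. The finite control stores the mode, whether $p=\bot$, the kind of the previous command, and the expected symbol. While reading a row, it records whether $a$ and $p$ have occurred, whether the previous entry had atom $p$, and the symbols around $a$. This suffices for (R1)–(R3) and (R5).

For (R4), a $\mathsf{free}$ process needs the top of the current row. It writes the atom of the flagged last entry into its second register, or notes that the row was empty. A $\mathsf{done}$ process knows, on reading the flagged entry, whether (R1) makes it $\mathsf{free}$. If so, its old parent is no longer needed and is overwritten in the same transition. ∎

**Proof of Proposition 3.3.** Name the atoms $1,\dots,n$. For $1\le m\le n$, let $j_m$ be the first time at which the head of $M$ is on cell $m$. It exists because $n\le N$. Put $j_0=0$.

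For an increasing sequence $\pi$ of atoms, let $\pi[j]$ be the row with atoms $\pi$ and with the first $|\pi|$ symbols of the configuration at time $j$. Define a procedure $\mathrm{Visit}(\pi)$ as follows, where $m=|\pi|$.

1. For each atom $b$ larger than all atoms of $\pi$, in increasing order:
   - output $(\pi[j_m],\mathsf{push}(b))$, and call this round $\langle\pi,b\rangle$;
   - output $((\pi b)[j],\mathsf{run})$ for $j=0,\dots,j_{m+1}-1$;
   - call $\mathrm{Visit}(\pi b)$.
2. Output $(\pi[j_m],\mathsf{pop})$, and call this round $\langle\pi,n+1\rangle$.

The output of $\mathrm{Visit}(\varepsilon)$ is a trace. We prove by induction along it that none of the $n$ processes fails, and that the following holds after (R1)–(R3) in each round $\langle\pi,b\rangle$:

- each atom of $\pi$ is $\mathsf{busy}$, and its parent is its predecessor in $\pi$, or $\bot$ if it is first;
- each other atom $a<b$ is $\mathsf{done}$, and its parent is the largest atom of $\pi$ below $a$, or $\bot$ if there is none;
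- each atom $a\ge b$ is $\mathsf{free}$.

This holds in the first round, $\langle\varepsilon,1\rangle$.

Suppose it holds in $\langle\pi,b\rangle$ with $b\le n$. Then $b$ enters $\mathsf{test}$, with the top of $\pi$ as its parent. The following rows, up to and including that of round $\langle\pi b,b+1\rangle$, are $(\pi b)[0],\dots,(\pi b)[j_{m+1}]$. They contain every parent other than $\bot$, so (R1) changes nothing. They satisfy (R2) by (★). Rule (R3) makes $b$ $\mathsf{busy}$ exactly in the last of them, and the commands accompanying the earlier ones are $\mathsf{run}$. So the claim holds in $\langle\pi b,b+1\rangle$.

In a round $\langle\pi,n+1\rangle$ no atom is $\mathsf{free}$, so (R5) is satisfied. If $\pi$ is empty, the trace ends. Otherwise write $\pi=\pi'b$. Then $b$ becomes $\mathsf{done}$, with the top of $\pi'$ as its parent. The next round is $\langle\pi',b+1\rangle$. Its row omits $b$, so (R1) frees exactly the atoms with parent $b$, which are the atoms larger than $b$. The atoms of $\pi'$ satisfy (R2), as symbols are unconstrained after a pop. So the claim holds again. ∎

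**Proof of Lemma 4.2.** Let $(x,s,e)$ be an episode other than the root. By (R2), for $s<t\le e$ the atom $x$ occurs exactly once in $r_t$. It comes directly after its parent, or first if the parent is $\bot$. By (R5), $x$ is the top of $r_e$ and $c_e=\mathsf{pop}$.

We first show that a child $(x',s',e')$ of any episode $(x,s,e)$ has $e'<e$. Otherwise $s'<e\le e'$, so $x'$ occurs in $r_e$. For the root this is impossible, since $r_T$ is empty. For another episode, $x'$ would directly follow $x$ in $r_e$, although the only occurrence of $x$ is last.

*(1)* The intervals $(s_i,e_i]$ are therefore nested. For $s_m<t\le e_m$, each of $x_1,\dots,x_m$ occurs exactly once in $r_t$, the atom $x_1$ is first, and $x_{i+1}$ directly follows $x_i$.

*(2)* Assume $m\ge1$. Let $t^*\le e_m$ be the round in which the trial of $E_m$ changes from $\mathsf{test}$ to $\mathsf{busy}$. By (R3) and part (1), for $s_m<t\le t^*$ the atoms of $r_t$ are exactly $x_1,\dots,x_m$. Also $c_t=\mathsf{run}$ for $s_m<t<t^*$. The trials of $E_1,\dots,E_m$ all satisfy (R2) in these rounds, so every cell is checked.

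Since $c_{s_m}$ is a push, $r_{s_m+1}$ shows the first $m$ symbols of the initial configuration. Suppose $t<t^*$ and that $r_{s_m+1},\dots,r_t$ show the first $m$ symbols of successive configurations of $M$. None of them has the head on cell $m$, so the head is still on one of the cells $1,\dots,m-1$. By (★), $r_{t+1}$ shows the first $m$ symbols of the next configuration.

Hence $r_{t^*}$ shows a true configuration of $M$, with the head on cell $m$. So $m\le N$. ∎

**Proof of Theorem 4.3.** Let the spine be $E_0,\dots,E_m$, with $E_i=(x_i,s_i,e_i)$. Suppose that a survivor $a$ is not among $x_1,\dots,x_m$.

*Claim.* Let $0\le i\le m$, and suppose that $a$ is $\mathsf{free}$ after round $s_i$ (initially, if $i=0$). Let $t\in(s_i,e_i]$ be a round such that the top of $r_t$ is $x_i$ and no child of $E_i$ starts before round $t$. Then $a$ is $\mathsf{free}$ after (R1) in round $t$.

Apply Lemma 4.2(1) to $E_0,\dots,E_i$. It shows that the atoms of $r_t$ are exactly $x_1,\dots,x_i$. So $a$ does not occur in $r_t$. As $a$ satisfies (R2), its mode is neither $\mathsf{test}$ nor $\mathsf{busy}$.

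Suppose that its mode after (R1) is $\mathsf{done}$. Then its parent $p$ belongs to $\{\bot,x_1,\dots,x_i\}$. Let $s'$ be the last round before $t$ in which $a$ entered $\mathsf{test}$. Then $s_i<s'<t$, and $p$ is the top of $r_{s'}$. The row $r_{s'}$ begins with $x_1,\dots,x_i$, each occurring once. The only member of $\{\bot,x_1,\dots,x_i\}$ that can be its top is therefore $x_i$, so $p=x_i$.

After round $s'$, the process of $a$ behaves as the trial started in that round, and it reaches $\mathsf{done}$. This gives a child of $E_i$ that starts before round $t$, contrary to the assumption. The claim follows.

We now show by induction that $a$ is $\mathsf{free}$ after each round $s_i$. This holds for $i=0$. If it holds for some $i<m$, apply the claim with $t=s_{i+1}$. Its hypotheses hold because $E_{i+1}$ is the first child of $E_i$. The command of that round pushes $x_{i+1}\ne a$, so $a$ stays $\mathsf{free}$.

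Finally, apply the claim with $i=m$ and $t=e_m$. This is allowed because $E_m$ has no child. Then $a$ is $\mathsf{free}$ when it reads $c_{e_m}=\mathsf{pop}$, and it fails by (R5). This contradiction shows that every survivor is on the spine. The bound $N$ follows from Lemma 4.2(2). ∎

**Proof of Proposition 5.1.** We construct deterministic *trackers* $\mathcal T_h$. Each has $h$ registers of its own, and can compare input atoms with a *base*. The base is either $\bot$ or the content of one further register. We ensure the following property.

> Let $E=(x,s,e)$ be an episode, and start $\mathcal T_h$ after round $s$ with base $x$. After round $e$, its registers contain the atoms of the first child of $E$, of that episode's first child, and so on for $h$ steps or until there is no child.

The tracker $\mathcal T_0$ does nothing. The tracker $\mathcal T_{h+1}$ notes, for every row, whether its top is the base. It is initially *waiting*. If it is waiting and such a row is followed by $\mathsf{push}(y)$, it stores $y$ in its first register. It then runs two things in parallel:

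- the trial started in that round;
- a restarted copy of $\mathcal T_h$ with base $y$, on the other $h$ registers.

The trial needs no further register, since its atom is $y$ and its parent is the base. If the trial reaches $\mathsf{done}$, the tracker stops changing its registers. If the trial fails, the tracker returns to waiting. A violation of (R2) depends only on the input up to the end of the row, so in that case the tracker can still react to the command of the same round.

To verify the property, suppose that the first child of $E$ is $(y,s',e')$. No trial that the tracker starts before round $s'$ reaches $\mathsf{done}$, since that would give an earlier child.

Any such trial still running in round $s'$ violates (R2) there. Indeed, the top of $r_{s'}$ is $x$. If $x=\bot$, the row is empty. Otherwise $x$ occurs only once in the row, because $E$ is an episode, and so nothing follows it.

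The tracker is therefore waiting when it reads $c_{s'}$. It follows the trial of $y$ until round $e'<e$, and then keeps its registers. By induction, $\mathcal T_h$ holds the required descendants of $(y,s',e')$ at that point.

Now run $\mathcal T_N$ with base $\bot$. By Lemma 4.2(2), it ends with all atoms of the spine in its registers. ∎

**Proof of Proposition 5.2.** Let $N<\infty$. The separator checks well-formedness and runs the automaton of Proposition 5.1 on the trace. While reading the colour entries, it keeps its registers unchanged and records in its finite control the latest colour of each stored atom. It accepts if the queried atom is stored and red.

It accepts no word of $L_{\mathsf{blue}}$. It accepts every word of $L_{\mathsf{red}}$, because all survivors are stored by Theorem 4.3.

For the lower bounds, let $\mathcal D$ be a deterministic separator with $q$ states and $k$ registers. After adding a sink state, we may assume that it never blocks. Fix an integer $n$ with $1\le n\le N$. For each colouring $\chi$ of $\{1,\dots,n\}$, let $w_\chi$ consist of:

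- declarations of $1,\dots,n$;
- the trace of Proposition 3.3, with atom $1$ on every $\mathsf{pop}$ and $\mathsf{run}$;
- the entries $(\chi(1),1),\dots,(\chi(n),n)$.

For each $a\in\{1,\dots,n\}$, the word $w_\chi(\mathsf{ask},a)$ belongs to $L_{\chi(a)}$.

Distinct colourings must therefore lead $\mathcal D$ to distinct configurations. Each register is empty or holds one of the $n$ atoms, so

$$2^n\le q\,(n+1)^k.$$

If $N=\infty$, this fails for large $n$, and no separator exists.

If $N<\infty$, take $n=N$ and a colouring with at least $\lfloor N/2\rfloor$ atoms of each colour. If $k<\lfloor N/2\rfloor$, then some red atom and some blue atom are both absent from the registers after $w_\chi$. Queries for these two atoms take the same transition, a contradiction. ∎

**Proof of Lemma 6.1.** The time stamps in one component form a set $\{\theta,\theta+1,\dots,\theta+j\}$. Hence an event belongs to a component that has appeared earlier if and only if the time since that component's latest earlier event is $0$ or $1$.

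The automaton $\mathcal A^{\mathsf t}$ has a clock $z_i$ for each register $i$. Its location stores the state of $\mathcal A$ and the set of nonempty registers. It simulates $(q,\ell,E,S,q')$ as follows:

- all registers in $E$ must be nonempty;
- for each nonempty register $i$, the guard requires $z_i\in\{0,1\}$ if $i\in E$, and $z_i\notin\{0,1\}$ otherwise;
- the clocks of $E\cup S$ are reset.

Each guard is split into disjoint conjunctions, using the cases $z_i=0$, $0<z_i<1$, $z_i=1$ and $z_i>1$.

By induction on the input, the clock of a nonempty register shows the time since the latest event carrying the stored atom. So the guard holds exactly when $E$ is the set of registers holding the current atom. This gives the bijection between runs. Different sets $E$ give disjoint guards, so determinism is preserved. ∎

**Proof of Theorem 6.2.** We show that $\mathcal A_M^{\mathsf t}$ and $\mathcal B_M^{\mathsf t}$ have a deterministic separator if and only if $N<\infty$. By Lemma 6.1, they are unambiguous and have the stated numbers of clocks.

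If $N<\infty$, let $\mathcal D$ be the separator of Proposition 5.2. Then $\mathcal D^{\mathsf t}$ is a deterministic separator with constants $0$ and $1$.

Let $N=\infty$. For a data word $w=(\ell_1,b_1)\cdots(\ell_L,b_L)$ over the atoms $1,\dots,n$, define a timed word $\mathrm{enc}(w)$. For each $i\le L$ and $b\le n$, it has an event at time

$$i+\frac{b}{n+1}.$$

This event has label $\ell_i$ if $b=b_i$, and $\mathsf{skip}$ otherwise. The components correspond to the values of $b$. So $\mathrm{dec}(\mathrm{enc}(w))$ is $w$ with $\mathsf{skip}$ letters inserted.

Take the words $w_\chi$ from the proof of Proposition 5.2. All the words $\mathrm{enc}(w_\chi)$ have the same time stamps. If $\chi$ and $\chi'$ differ on an atom, the events encoding a query for that atom extend one of $\mathrm{enc}(w_\chi)$ and $\mathrm{enc}(w_{\chi'})$ into $L(\mathcal A_M^{\mathsf t})$, and the other into $L(\mathcal B_M^{\mathsf t})$.

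Suppose there is a deterministic separator, which we may assume never blocks. Let it have $q$ locations and $k$ clocks. Let $g$ be the number of comparisons of clock differences in its guards, and let $C$ bound the absolute values of its constants. Call two configurations *equivalent* if:

- they have the same location;
- each clock has the same value in both, or exceeds $C$ in both;
- they agree on the $g$ comparisons of differences.

Equivalent configurations satisfy the same guards. They remain equivalent after the same delay or the same resets. Hence they accept the same continuations, and the $2^n$ words $\mathrm{enc}(w_\chi)$ must lead to pairwise inequivalent configurations.

After such a word, a clock with value at most $C$ was either never reset, or was last reset at one of the at most $n(C+1)$ events in the final $C$ time units. Therefore

$$2^n\le q\cdot2^g\cdot\bigl(n(C+1)+2\bigr)^k.$$

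This fails for large $n$, so no separator exists, whatever its constants. Recursive enumerability was noted in Section 2. ∎

**Proof of Theorem 7.1.** The degree of ambiguity of $\mathcal C_M$ is $N$. By Lemma 6.1, the degree of $\mathcal C_M^{\mathsf t}$ is at most $N$. It is at least $n$ for every integer $n\le N$: apply $\mathrm{enc}$ to the declarations of $1,\dots,n$ followed by the trace of Proposition 3.3. Both degrees are thus finite exactly when $N<\infty$. ∎

**Proof of Lemma 7.2.** A finite automaton reading two sequences of transitions can maintain which of the $2k$ registers are empty and which hold equal atoms. At each step it chooses a common input atom, either a stored one or one absent from all registers, and checks that both transitions can read the same letter. This recognizes the edges of $G(\mathcal A)$. The vertices are recognized in the same way.

For a data word $w$ and a position $s$, let $\mathrm{next}_w(s)$ be the next position with the same atom, if there is one. Every partial injection $f$ on positions with $f(s)>s$ arises in this way: give each of its chains a different atom.

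Fix a path, and write $E_t,S_t$ for the register sets of its $t$-th transition. Let $\lambda(i,t)$ be the last position $s<t$ with $i\in E_s\cup S_s$, if there is one. If the first $t-1$ transitions form a run on $w$, then register $i$ is empty when $\lambda(i,t)$ is undefined. Otherwise it holds an atom whose last occurrence before $t$ is at $\lambda(i,t)$.

By induction on $t$, the path is a run on $w$ if and only if the labels match and, whenever $\lambda(i,t)$ is defined,

$$i\in E_t\iff\mathrm{next}_w(\lambda(i,t))=t.$$

When $\lambda(i,t)$ is undefined, $i\notin E_t$ holds automatically, because the path is a run on some word. Apart from its labels, a path is therefore described by a set of conditions of the forms $\mathrm{next}(s)=t$ and $\mathrm{next}(s)\ne t$.

Now take a clique. Its paths have the same labels, and any two of their conditions hold together in some word. Hence the positive conditions define a partial injection $f$ with $f(s)>s$, and $f$ violates no negative condition. A word with these labels and with $\mathrm{next}_w=f$ has every path of the clique as a run. ∎
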